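\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stability of KP multi-line solitons]{A short proof of the stability of Kadomtsev--Petviashvili multi-line solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Wu's theorem that totally positive multi-line solitons of the KPII equation are $L^\infty$-stable under small localized perturbations. One explicit change of unknown turns the singular inverse scattering problem into a contraction, uniformly in space and time. At higher regularity the original statement also bounds the second time derivative. We show that this bound is false, and prove the theorem at every regularity with one time derivative.
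\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solitons of the Korteweg--de Vries equation are orbitally stable \cite{Ben72,Bo75}. Their response to weak transverse perturbations is described by the KPII equation \cite{KP70},
\begin{equation}\label{KP}
(-4u_{x_3}+u_{x_1x_1x_1}+6uu_{x_1})_{x_1}+3u_{x_2x_2}=0 .
\end{equation}
On the plane, Mizumachi proved the stability of a single line soliton and estimated its phase shift \cite{M15,M19}. Pompili treated a codimension one set of perturbations by the B\"acklund transform \cite{Po24}. For multi-line solitons, PDE methods have given linear and spectral stability in special cases; see \cite{M26}. The only nonlinear theorem known to us is due to Wu \cite{Wu22}, and our purpose is to simplify its proof.

Fix reals $\kappa_1<\dots<\kappa_M$ and a real $N\times M$ matrix $A=(a_{\nu j})$, $1\le N<M$, whose maximal minors $\Delta_I$ are all positive. For $x=(x_1,x_2,x_3)$ and $I\subset\{1,\dots,M\}$ put
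\[
\theta(x,\lambda)=\lambda x_1+\lambda^2x_2+\lambda^3x_3,\quad \theta_j=\theta(x,\kappa_j),\quad
\theta_I=\sum_{j\in I}\theta_j,\quad V_I=\prod_{j,k\in I,\ j<k}(\kappa_k-\kappa_j).
\]
The associated \textbf{$\mathrm{Gr}(N,M)_{>0}$ KP soliton} is
\[
u_s=2\partial_1^2\ln\tau,\qquad \tau=\sum_{|I|=N}\Delta_IV_Ie^{\theta_I};
\]
see \cite{K17}. Here $\partial_k=\partial_{x_k}$ and $\partial^l=\partial_1^{l_1}\partial_2^{l_2}\partial_3^{l_3}$. We call $l$ \emph{spatial} if $l_3=0$. Constants $C$ and thresholds of smallness depend only on $A$, the $\kappa_j$ and the integer $d\ge0$ below.

\begin{theorem}\label{T:main}
Let $u_0=u_s(\cdot,0)+v_0$, where $v_0(x_1,x_2)$ is real and
\[
\epsilon=\sum_{|l|\le d+8}\big|(1+|x_1|+|x_2|)\partial^lv_0\big|_{L^1\cap L^\infty}
\]
is sufficiently small. Then \eqref{KP} has a solution $u:\RR^3\to\RR$ with $u(\cdot,0)=u_0$ and
\begin{equation}\label{main}
\sum_{l_3=0,\ |l|\le d+5}|\partial^l(u-u_s)|_{L^\infty}
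+\sum_{l_3=0,\ |l|\le d+2}|\partial^l\partial_3(u-u_s)|_{L^\infty}\le C\epsilon .
\end{equation}
\end{theorem}

The derivatives in the first sum are continuous, and so is every term of \eqref{KP} once the bracket is differentiated. Those in the second sum are weak derivatives.

Under the same hypothesis, \cite[Theorem 1.1]{Wu22} asserts that $|\partial^l(u-u_s)|_{L^\infty}\le C\epsilon$ for $x_3\ge0$ whenever $l_1+2l_2+3l_3\le d+4$. Theorem \ref{T:main} contains this assertion in full for $d=0,1$. For every $d$ it contains all the terms with $l_3\le1$. For $d\ge2$ the assertion also covers $\partial_3^2(u-u_s)$, and \emph{in that form it is false}. By the next proposition, it fails for every small nonzero multiple of a Gaussian.

\begin{proposition}\label{P:false}
Let $v_0\in L^1(\RR^2)$, and let $u_s+v$ solve \eqref{KP} for $x_3>0$ with $v(\cdot,0)=v_0$. Suppose that $v$, $\partial_3v$ and $\partial_2^k\partial_3^2v$ are bounded, for some $k\ge0$. Then $\int v_0\,dx_1=0$ for almost every $x_2$.
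\end{proposition}

This is an instance of the mass constraint for KP equations, cf.\ \cite{MST07}. The terms with $l_3=2$ and $l_1\ge1$ do follow from \eqref{main}, by Remark \ref{R:time}. Thus for $d\le4$ each term of the original assertion is either proved or disproved here. We make no claim about the terms with $l_3\ge3$.

Like Wu, we use the inverse scattering theory of the Lax equation
\begin{equation}\label{Lax}
(-\partial_2+\partial_1^2+2\lambda\partial_1+u)\,m(x,\lambda)=0 .
\end{equation}
For decaying potentials this theory goes back to \cite{ABF83,W87}, and for one line soliton to \cite{BPPP01,VA04}. For multi-line solitons, Boiti, Pempinelli and Pogrebkov found the Green function and the form of the scattering data \cite{BPP11,BPP14}. Wu made the direct problem rigorous \cite{Wu20,Wu21} and solved the inverse problem \cite{Wu22}; see also the survey \cite{Wu25}.

The scattering data are a matrix $\tilde A=(\tilde a_{\nu j})$ close to $A$ and a function $s(\lambda)$. With $E=e^{\theta(x,\bar\lambda)-\theta(x,\lambda)}$ and $\dbar=\partial_{\bar\lambda}$, the inverse problem consists of a $\dbar$ equation and the \textbf{$\mathcal D$-symmetry}:
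\begin{gather}
\dbar m=Tm\equiv sE\,\overline m\quad\text{in }\mathcal D'(\CC\setminus\{\kappa_1,\dots,\kappa_M\}),\label{dbar}\\
\sum_{j=1}^M\tilde a_{\nu j}\,e^{\theta_j}\,m(x,\kappa_j^+)=0,\qquad 1\le\nu\le N.\label{sym}
\end{gather}
Here $m(x,\kappa_j^+)$ is the limit from the right along the real axis. Admissible data, the space $X$, the radius $R_0$ and the soliton eigenfunction $\chi$ are defined in Section \ref{S:prelim}.

\begin{theorem}\label{T:inverse}
Let $(\tilde A,s)$ be $\epsilon$-admissible with $\epsilon$ small. For each $x\in\RR^3$ the system \eqref{dbar}, \eqref{sym} has a unique solution $m(x,\cdot)\in X$ with $\lambda^{-N}m\to1$ as $\re\lambda\to+\infty$. The function
\begin{equation}\label{rep}
u=-\frac1{\pi i}\oint_{|\lambda|=R_0}\frac{\partial_1m}{\lambda^N}\,d\lambda-\frac2\pi\int_{|\lambda|>R_0}\frac{\partial_1(Tm)}{\lambda^N}\,d^2\lambda
\end{equation}
is real and satisfies \eqref{KP} and \eqref{Lax}. For spatial $|l|\le d+5$, the derivative $\partial^lu$ is continuous and
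\[
|\partial^l(m-\chi)|_X+|\partial^l(u-u_s)|\le C\epsilon .
\]
\end{theorem}

The difficulty is that $|s|$ behaves like $|\lambda-\kappa_j|^{-1}$ near $\kappa_j$. The Cauchy integral of $|Tm|$ therefore diverges at the very points where \eqref{sym} evaluates $m$. Most of \cite{Wu22} is devoted to this. It uses rescaled H\"older spaces, classifies the stationary points of the phase, and deforms contours in each case and for each iterate. We replace that analysis by two observations.
\begin{itemize}
\item[(1)] The \emph{imaginary part} of the Cauchy integral has a better kernel, with no logarithmic loss. So we impose a Dini condition on $\im m$ alone, in a space independent of $x$.
\item[(2)] There is an \emph{explicit} bounded function $g$, given by \eqref{g}, with $\dbar g=sE$ up to a harmless error. After the substitution $m=e^gn$, the singular coefficient acts only on $\bar n-n$, and absolute values suffice.
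\end{itemize}
Stationary points never have to be located. We also let $m$ grow like $\lambda^N$, which removes the auxiliary poles of \cite{Wu22}.

The remaining ideas are borrowed. The factor $e^g$ is suggested by the similarity principle for generalized analytic functions \cite{V62}. Chen \cite{Ch26} uses that principle for KPII when the Cauchy integral of $|s|$ is bounded, and also approximates by compactly supported data, as we do. Section \ref{S:potential} is the usual $\dbar$ dressing argument \cite{ZM85}. The bound \eqref{SW} is of Stein--Wainger type \cite{SW70}. Our direct problem is a shortened version of \cite{BPP11,BPP14,Wu21}. We prove everything we need from these sources.

Section \ref{S:prelim} contains the definitions and the direct problem, and Section \ref{S:CIO} the main estimates. The eigenfunction is constructed in Section \ref{S:eigen} and the potential in Section \ref{S:potential}. Theorem \ref{T:main} and Proposition \ref{P:false} are proved in Section \ref{S:evolution}.

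\section{Notation, definitions, and the direct problem}\label{S:prelim}

\subsection{Scattering data and function spaces}

Write $\jb t=1+|t|$ and $\lambda=\lambda_R+i\lambda_I$, and let $d^2\lambda$ be Lebesgue measure. A function is \emph{symmetric} if $f(\bar\lambda)=\overline{f(\lambda)}$. Put
\[
\xi=2\lambda_I,\qquad \eta=4\lambda_R\lambda_I,\qquad W=1+|\xi|+|\eta|\ge1+|\xi|\jb{\lambda_R}.
\]
Then $|E|=1$, $E=1$ for real $\lambda$, and
\begin{equation}\label{phase}
E=e^{-i(\eta x_2+\phi)},\qquad \phi=x_1\xi+\frac{3x_3\eta^2}{4\xi}-\frac{x_3\xi^3}4,\qquad d^2\lambda=\frac{d\xi\,d\eta}{4|\xi|}.
\end{equation}
Integrating first in $\lambda_I$ gives
\begin{equation}\label{Wint}
\int_\CC W^{-2}\jb{\lambda_R}^{-c}\,d^2\lambda<\infty\qquad(c>0).
\end{equation}
Let $D_j$ be open discs centred at $\kappa_j$, of a common radius $\delta\le1$ and with disjoint closures. On $D_j$ we write $\lambda=\kappa_j+re^{i\alpha}$ with $|\alpha|\le\pi$. Let $\Omega=\CC\setminus\bigcup_jD_j$ and $R_0=2+\max_j|\kappa_j|$.

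\begin{definition}\label{D:adm}
A real $N\times M$ matrix $\tilde A$ and a symmetric measurable function $s$ are \textbf{$\epsilon$-admissible} if $|\tilde A-A|\le\epsilon$ and
\[
|s|\le\epsilon W^{-d-8}\ \text{ on }\Omega,\qquad
\Big|s-\frac{ih_j(\alpha)}{\bar\lambda-\kappa_j}\Big|\le\epsilon\ \text{ on }D_j .
\]
Here $h_j$ is real, odd, and Lipschitz on $(0,\pi)$, with $|h_j|+|h_j'|\le\epsilon$ there.
\end{definition}

\begin{definition}
The \textbf{eigenfunction space} $X$ consists of the symmetric functions $n$ that are continuous on $\CC\setminus\{\kappa_1,\dots,\kappa_M\}$, have limits $n(\kappa_j^+)$, and satisfy
\[
|n|_X=\sup\jb\lambda^{-N}|n|+\sum_j\int_{D_j}\frac{|\im n|}{r^2}\,d^2\lambda<\infty .
\]
The space $Y$ consists of the symmetric measurable functions $F$ with
\[
|F|_Y=\sum_j\Big(\sup_{D_j}r|F|+\int_{D_j}\frac{|F|}r\,d^2\lambda\Big)+\sup_\Omega\frac{W^{3/2}|F|}{\jb\lambda^N\jb{\lambda_R}^{1/12}}<\infty .
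\]
\end{definition}

The space $X$ is a real Banach space and contains the real polynomials of degree at most $N$. Since $|\im(fn)|\le|f||\im n|+|n||\im f|$, the conditions on the discs are preserved by products. In particular $|fn|_X\le C|f|_X|n|_X$ if $f$ vanishes on $\Omega$.

\subsection{The soliton}

The weights $w_I=\Delta_IV_Ie^{\theta_I}/\tau$, $|I|=N$, are positive and sum to $1$. Each $\partial_kw_I$ is a polynomial in the weights, so all their derivatives are bounded. Put
\[
\chi=\sum_Iw_I\prod_{j\in I}(\lambda-\kappa_j),\qquad
\chi^*=\sum_Iw_I\prod_{j\in I}(\lambda-\kappa_j)^{-1},\qquad
\Pi f=\sum_Iw_IL_If .
\]
Here $L_If$ is the polynomial of degree less than $N$ equal to $f(\kappa_j^+)$ at $\kappa_j$ for $j\in I$. The coefficient of $\lambda^{N-1}$ in $\chi$ is $-U_s/2$, where $U_s=2\partial_1\ln\tau$. It is classical that $\chi$ solves \eqref{Lax} with $u=u_s$. This is also the case $s=0$, $\tilde A=A$ of Proposition \ref{P:Lax}, whose proof does not use the direct problem.

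Let $\varphi_j=e^{\theta_j}\chi(x,\kappa_j)$ and $\psi_j=e^{-\theta_j}\res_{\lambda=\kappa_j}\chi^*$. Let $\omega(x)$ be the $N$-th largest of $e^{\theta_1},\dots,e^{\theta_M}$.

\begin{lemma}\label{L:soliton}
{\rm(i)} $\Pi f$ is the only polynomial $P$ of degree less than $N$ such that $f-P$ satisfies \eqref{sym} with the matrix $A$. In particular $\chi=\lambda^N-\Pi\lambda^N$ satisfies it.

{\rm(ii)} $\sum_ja_{\nu j}\varphi_j=0$, and $\sum_j\varphi_j(x)\psi_j(y)=0$ for all $x,y$.

{\rm(iii)} $|\varphi_j|\le C\omega$ and $|\psi_j|\le C/\omega$. For all $x,y$ there is $k$ with $e^{\theta_k(x-y)}\le\omega(x)/\omega(y)$.
\end{lemma}

\begin{proof}
(i) The condition is an $N\times N$ linear system for the coefficients of $P$. By the Cauchy--Binet formula its determinant is $\tau$. Applying the same formula to the numerators in Cramer's rule gives $P=\sum_Iw_IL_If$.

(ii) The first identity is part of (i). If $A_j$ denotes the $j$-th column of $A$, then
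\[
\tau\psi_j=\sum_{|J|=N-1}\det(A_J,A_j)\,V_Je^{\theta_J}.
\]
So $(\psi_1,\dots,\psi_M)$ lies in the row space of $A$, and the second identity follows from the first.

(iii) Total positivity gives $\max_{|I|=N}e^{\theta_I}\le C\tau$. Now $\tau\varphi_j$ is a linear combination of the $e^{\theta_J}$ with $|J|=N+1$, and $\tau\psi_j$ of those with $|J|=N-1$. This gives the two bounds. Finally, at least $M-N+1$ indices satisfy $e^{\theta_k(x)}\le\omega(x)$, and at least $N$ satisfy $e^{\theta_k(y)}\ge\omega(y)$. Some index satisfies both.
\end{proof}

A matrix $\tilde A$ with $|\tilde A-A|\le\epsilon$ also has positive minors, say $(1+\epsilon_I)\Delta_I$ with $\epsilon_I=O(\epsilon)$. We mark its objects with a tilde. From $\tilde w_I=(1+\epsilon_I)w_I/(1+\sum_J\epsilon_Jw_J)$ we obtain
\begin{equation}\label{tilde}
|\partial^l(\tilde\chi-\chi)|_X\le C_l\,\epsilon\quad\text{for all }l .
\end{equation}

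\subsection{The Green function}

In the rest of this section $x_3=0$, $x,y\in\RR^2$, $z=x-y$, $z_2\ne0$ and $K(z)=1+|z_2|^{-1/2}$. Expand in partial fractions:
\[
\rho(\zeta)=\chi(x,\zeta)\chi^*(y,\zeta)=1+\sum_j\frac{\rho_j}{\zeta-\kappa_j}.
\]
The $\rho_j(x,y)$ are real and bounded with all their derivatives. Since $\rho_je^{\theta_j(z)}=\varphi_j(x)\psi_j(y)$,
\begin{equation}\label{bilinear}
\sum_j\rho_je^{\theta_j(z)}=0 .
\end{equation}
With $\lambda_*=\kappa_M+1$, define for $\lambda_I>0$
\[
\mathcal H=\frac{\mathbf 1_{z_2>0}}{2\pi i}\int_{\lambda_*-i\infty}^{\lambda_*+i\infty}e^{\theta(z,\zeta)}\rho\,d\zeta,\qquad
\mathcal G(\lambda)=\mathcal H-\frac1{2\pi i}\int_{\bar\lambda}^{\lambda}e^{\theta(z,\zeta)}\rho\,d\zeta,
\]
where the last path crosses the real axis only at $\lambda_*$. The kernel $\mathcal G$ is real. Extend it by $\mathcal G(\bar\lambda)=\mathcal G(\lambda)$, and by continuity to real $\lambda\ne\kappa_j$. Put $G=e^{-\theta(z,\lambda)}\mathcal G$. Directly from the definition, $\mathcal G(\lambda_*)=\mathcal H$ and
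\begin{gather}
\mathcal G(\kappa_j^+)=\mathcal H-\sum_{k>j}\varphi_k(x)\psi_k(y),\label{Gj}\\
e^{-\theta(z,\lambda)}\,d\mathcal G=\frac{\sgn\lambda_I}{2\pi i}\big(E(z,\lambda)\rho(\bar\lambda)\,d\bar\lambda-\rho(\lambda)\,d\lambda\big).\label{dG}
\end{gather}

\begin{lemma}\label{L:green}
{\rm(i)} $|(\partial_x+\partial_y)^lG|\le C_lK(z)$ uniformly in $\lambda$. Also $G\to0$ as $\lambda\to\infty$ along the ray $\arg\lambda=\pi/4$.

{\rm(ii)} Locally uniformly away from the $\kappa_j$ we have $|\nabla_\lambda G|\le C\jb zK(z)$. On $D_j$ we have $|\partial_rG|+|\partial_\alpha G|\le C\jb zK(z)$, and the limit of $G$ at $r=0$ is real.

{\rm(iii)} $|\mathcal H|+|\mathcal G(\kappa_j^+)|\le CK(z)\,\omega(x)/\omega(y)$.

{\rm(iv)} $(-\partial_2+\partial_1^2+u_s)\mathcal H=-\delta(x-y)$.
\end{lemma}

\begin{proof}
(i) By symmetry and continuity we may take $\lambda=a+ib$ with $b>0$ and $a\ne\kappa_j$. Moving the contours to $\re\zeta=a$ gives
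\[
G=\frac{\sgn z_2}{2\pi}\int_\RR f(\sigma)e^{i(\sigma-b)Z}\rho(a+i\sigma)\,d\sigma
-\mathbf 1_{z_2<0}\,e^{-\theta(z,\lambda)}\sum_{\kappa_j>a}\rho_je^{\theta_j(z)} .
\]
Here $Z=z_1+2az_2$, and $f=e^{-(\sigma^2-b^2)z_2}$ where the exponent is negative, $f=0$ elsewhere. The operator $\partial_x+\partial_y$ acts only on $\rho$ and preserves \eqref{bilinear}, so it suffices to treat $l=0$.

The constant term of $\rho$ contributes at most $\int f\le C|z_2|^{-1/2}$, because $|\sigma^2-b^2|\ge(|\sigma|-b)^2$. With $c=a-\kappa_j$, the pole at $\kappa_j$ contributes a bounded multiple of
\[
\int_0^\infty f(\sigma)\,\frac{c\cos\sigma Z}{c^2+\sigma^2}\,d\sigma+\int_0^\infty\frac{f(\sigma)\,\sigma^2}{c^2+\sigma^2}\cdot\frac{\sin\sigma Z}\sigma\,d\sigma .
\]
The first integral is at most $\pi/2$ in modulus. In the second, the first factor has supremum at most $1$ and variation at most $3$, and the second factor has uniformly bounded primitives. So it is bounded too.

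For $z_2<0$ the function $\kappa\mapsto\theta(z,\kappa)$ is concave. On one side of $a$ it is therefore at most $\theta(z,a)\le\re\theta(z,\lambda)$. By \eqref{bilinear}, the sum of residues can be taken over that side, up to sign. So the last term is bounded. If $a\ge\lambda_*$ there are no residues, and $|G|\le C\int f\le C/(b|z_2|)\to0$ as $b\to\infty$.

(ii) Differentiating $e^{-\theta(z,\lambda)}$ costs a factor $O(|z|)$, and the rest is given by \eqref{dG}. On $D_j$, both $e^{i\alpha}\rho(\lambda)$ and $e^{-i\alpha}\rho(\bar\lambda)$ equal $\rho_j/r+O(1)$, while $|E(z,\lambda)-1|\le Cr|z|$. So the poles cancel in the radial derivative. The angular derivative carries a factor $r$. The limit at $r=0$ is real because $\mathcal G$ is.

(iii) Take $k$ as in Lemma \ref{L:soliton}(iii). By (i), $|\mathcal G(\kappa_k^+)|\le CKe^{\theta_k(z)}\le CK\omega(x)/\omega(y)$. Now use \eqref{Gj} and $|\varphi_j(x)\psi_j(y)|\le C\omega(x)/\omega(y)$.

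(iv) For $z_2>0$, $\mathcal H$ is a superposition of the solutions $e^{\theta(x,\zeta)}\chi(x,\zeta)$ of the homogeneous equation. If $\mathcal H_0$ is the Gaussian heat kernel, then
\[
\mathcal H=\mathcal H_0(z)+\sum_j\rho_je^{\theta_j(z)}\int_{-\infty}^{z_1+2\kappa_jz_2}\mathcal H_0(t,z_2)\,dt .
\]
As $z_2\downarrow0$, the sum is locally bounded and tends to $0$ almost everywhere, by \eqref{bilinear}. Hence $\mathcal H\to\delta(z_1)$.
\end{proof}

\subsection{The forward scattering transform}

Write $Gv_0$ for the integral operator with kernel $G(x,y,\lambda)v_0(y)$, and likewise for the other kernels. Define
\begin{equation}\label{s}
m_0=\sum_{k\ge0}(Gv_0)^k\chi,\qquad
s(\lambda)=\frac{\sgn\lambda_I}{2\pi i}\int e^{i(\xi y_1+\eta y_2)}\chi^*(y,\bar\lambda)\,v_0(y)\,m_0(y,\lambda)\,dy .
\end{equation}

\begin{theorem}\label{T:direct}
Let $v_0$ be as in Theorem \ref{T:main}. There is $\tilde A$ such that $(\tilde A,s)$ is $C\epsilon$-admissible and $m_0(x,\cdot)\in X$ solves \eqref{dbar}, \eqref{sym} at $x_3=0$. Moreover $\lambda^{-N}m_0\to1$ along the ray $\arg\lambda=\pi/4$. The function $m_0(\cdot,\lambda_*)$ has no zeros and solves \eqref{Lax} with $u=u_0$.
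\end{theorem}

\begin{proof}
\emph{Step 1: convergence.} We have
\begin{equation}\label{Kv}
\sup_x\int K(x-y)\Big(\jb y|v_0|+\sum_{|l|\le d+8}|\partial^lv_0|\Big)dy\le C\epsilon .
\end{equation}
Only the strip $|z_2|<1$ needs comment. For the first term use $\sup_{y_2}\int\jb y|v_0|\,dy_1\le|\partial_2(\jb yv_0)|_{L^1}$. For the others use H\"older's inequality: $|z_2|^{-1/2}\jb{y_1}^{-1}$ is in $L^{3/2}$ of the strip, and $\jb y\partial^lv_0\in L^3$.

Take $z$ as the variable of integration and use Lemma \ref{L:green}(i). Then $Gv_0$ has norm at most $C\epsilon$ on $W^{d+8,\infty}(\RR^2)$ and on $\jb xL^\infty$. So the series converges, and
\[
|\partial^l(m_0-\chi)|\le C\epsilon\jb\lambda^N\qquad(|l|\le d+8).
\]
Both $m_0$ and $s$ are symmetric. Integration by parts in \eqref{s} gives $|s|\le C\epsilon W^{-d-8}$ on $\Omega$. Dominated convergence gives the continuity of $m_0$ away from the $\kappa_j$, and the limit along the ray. At $\lambda_*$ we have $\chi\ge1$, so $m_0$ has no zeros, and Lemma \ref{L:green}(iv) gives \eqref{Lax}.

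\emph{Step 2: behaviour at $\kappa_j$.} Differentiate the series in $\lambda$ term by term. By Lemma \ref{L:green}(ii), a derivative of a kernel $G(y,y')$ costs at most $C\jb y\jb{y'}$. The weight in \eqref{Kv} absorbs this at each integration variable. Hence $|\nabla_\lambda m_0|\le C\jb x$ locally away from the $\kappa_j$, and $|\partial_rm_0|+|\partial_\alpha m_0|\le C\jb x$ on $D_j$. The limit of $m_0$ at $r=0$ is real. So $|\im m_0|\le C\jb xr$, and $m_0(x,\cdot)\in X$.

Multiply the integral in \eqref{s} by $\bar\lambda-\kappa_j$ and call the result $\sigma(r,\alpha)$. By the bounds just proved, $\sigma$ and its Lipschitz constant in $(r,\alpha)$ are $O(\epsilon)$. Also $\sigma(0,\alpha)$ is real and even. So $s$ has the required form on $D_j$, with $h_j(\alpha)=-\sgn(\alpha)\,\sigma(0,\alpha)/2\pi$.

\emph{Step 3: the $\dbar$ equation.} Let $\lambda_I\neq0$, and apply $\dbar$ to $m_0=\chi+Gv_0m_0$. By \eqref{dG}, $(1-Gv_0)\dbar m_0=sE\bar\chi$. Since $G=E(z,\lambda)\overline G$, the function $sE\,\overline{m_0}$ solves the same equation. The two agree, because $1-Gv_0$ is injective on $\jb xL^\infty$. As $m_0$ is locally Lipschitz across the real axis away from the $\kappa_j$, \eqref{dbar} follows.

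\emph{Step 4: the $\mathcal D$-symmetry.} Let $\Phi_j=e^{\theta_j}m_0(\cdot,\kappa_j^+)=\sum_k(\mathcal G(\kappa_j^+)v_0)^k\varphi_j$. By Lemma \ref{L:green}(iii), the operators $\mathcal G(\kappa_j^+)v_0$ and $\mathcal Hv_0$ have norm at most $C\epsilon$ on $\omega L^\infty$. Hence $|\Phi_j|\le C\omega$, and \eqref{Gj} gives
\[
(1-\mathcal Hv_0)\Phi_j=\varphi_j-\sum_kc_{jk}\varphi_k,\qquad c_{jk}=\mathbf 1_{k>j}\int\psi_kv_0\Phi_j\,dy=O(\epsilon).
\]
Put $\tilde A=A(1-c)^{-1}$, where $c=(c_{jk})$ is real. By Lemma \ref{L:soliton}(ii), $1-\mathcal Hv_0$ annihilates $\sum_j\tilde a_{\nu j}\Phi_j\in\omega L^\infty$. So this sum vanishes.
\end{proof}

\section{Estimates for the Cauchy integral operator}\label{S:CIO}

\subsection{The phase}

The following lemma is our only tool for handling oscillation in $\lambda$.

\begin{lemma}\label{L:phase}
Let $p(\zeta)=\sum_{k\in\{-1,1,2,3\}}c_k\zeta^k$ have real coefficients, and let $q=\zeta p'(\zeta)$. For $r=|\zeta|$ put
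\[
b_0=1,\qquad b_k=|kc_k|r^k\ \ (k\ne0),\qquad S(r)=\sum_kb_k^2,\qquad \mu(r)=\frac1S\sum_{k<k'}b_kb_{k'} ,
\]
where the indices run over $-1,0,1,2,3$. Then, with absolute constants,
\begin{gather}
\sup\mu+\int_0^\infty\mu\,\frac{dr}r\le C,\label{mu1}\\
\frac{|p|+|q|+|\zeta q'|+\big|1+|q|^2-S\big|}S+(1+|q|)\,|r\partial_rS^{-1}|\le C\mu,\label{mu2}\\
\Big|\int_{r_1}^{r_2}\sin p(r)\,\frac{dr}r\Big|\le C\qquad(0<r_1<r_2).\label{SW}
\end{gather}
\end{lemma}

\begin{proof}
A nonzero term of $\mu$ is at most $t/(1+t^2)$, where $t=b_{k'}/b_k$ is a constant times $r^{k'-k}$. This gives \eqref{mu1}.

Since $b_0=1$, we have $\sum_{k\ne0}b_k\le\mu S$. This bounds $p$, $q$, $\zeta q'$ and $\sqrt{S-1}$ by $C\mu S$. The diagonal terms of $|q|^2$ add up to $S-1$, and the others are $O(\mu S)$. Finally $|r\partial_rS^{-1}|\le6(S-1)/S^2\le6\min(\mu,1/S)$. This gives \eqref{mu2}.

For real $\zeta=r>0$, \eqref{mu2} and $|\sin p|\le|p|$ yield
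\[
r\partial_r\Big(-\frac{q\cos p}S\Big)=\frac{q^2}S\sin p+O(\mu)=\sin p+O(\mu).
\]
Since $q/S$ is bounded, \eqref{SW} follows from \eqref{mu1}.
\end{proof}

\subsection{The operator $T$ near $\kappa_j$}

From here to the end of Section \ref{S:potential}, $(\tilde A,s)$ is any $\epsilon$-admissible pair.

\begin{proposition}\label{P:gauge}
For each $x\in\RR^3$ there is $g\in X$ that vanishes on $\Omega$, is locally Lipschitz away from the $\kappa_j$, and satisfies $g(\kappa_j^+)=0$ and $|g|_X\le C\epsilon$. The operator
\begin{equation}\label{B}
Bn=sE\,e^{\bar g-g}\,\bar n-n\,\dbar g
\end{equation}
satisfies $|Bn|_Y\le C\epsilon|n|_X$. The constants do not depend on $x$.
\end{proposition}

\begin{proof}
On $D_j$ put $\zeta=\lambda-\kappa_j=re^{i\alpha}$, $h=h_j$ and $H(\alpha)=2\int_0^\alpha h$. The function $H$ is even, hence Lipschitz on the circle. Apply Lemma \ref{L:phase} to $p(\zeta)=\theta(x,\kappa_j+\zeta)-\theta_j$, so that $E=e^{\bar p-p}$. Fix a smooth cutoff $\beta(r)$ that equals $1$ near $0$ and vanishes for $r\ge\delta/2$. Define
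\begin{equation}\label{g}
g=\beta g_0,\qquad g_0=\frac{H(\alpha)+ih(\alpha)\,q(\zeta)\,(E-1)}{S(r)} .
\end{equation}
The function $h$ may jump across the real axis, but $E-1$ vanishes there. So $g$ is locally Lipschitz for $\zeta\neq0$. It is symmetric and vanishes for $\zeta>0$. By \eqref{mu2}, $|g_0|\le C\epsilon$ and $|\im g_0|\le C\epsilon\mu$. Hence $|g|_X\le C\epsilon$ by \eqref{mu1}.

We have $\bar\zeta\dbar=\frac12(r\partial_r+i\partial_\alpha)$, and therefore $\bar\zeta\dbar H=ih$, $\bar\zeta\dbar E=\bar qE$ and $\dbar q=0$. By \eqref{mu2}, the terms in which $h$ or $1/S$ is differentiated are $O(\epsilon\mu)$. Thus
\[
\bar\zeta\,\dbar g_0=ih\,\frac{1+|q|^2E}S+O(\epsilon\mu)=ihE+O(\epsilon\mu).
\]
The second equality uses \eqref{mu2} and $|1-E|\le2|p|$. By admissibility, $|sE-\dbar g|\le C\epsilon(\mu+r)/r$ on $D_j$. Now write
\[
Bn=sE\,(e^{\bar g-g}\bar n-n)+(sE-\dbar g)\,n .
\]
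Since $|e^{\bar g-g}\bar n-n|\le2|\im n|+2|n||\im g|$, we get
\[
r|Bn|\le C\epsilon\big(|\im n|+(\mu+r)|n|\big)\quad\text{on }D_j .
\]
By \eqref{mu1}, the right side is at most $C\epsilon|n|_X$, and so is its integral against $r^{-2}d^2\lambda$. On $\Omega$ we have simply $|Bn|\le\epsilon W^{-8}\jb\lambda^N|n|_X$.
\end{proof}

\subsection{The Cauchy integral}

We use the following right inverse of $\dbar$, which allows growth of order $N$:
\[
\mathcal CF(\lambda)=\frac1\pi\int_{|\zeta|\le R_0}\frac{F(\zeta)}{\lambda-\zeta}\,d^2\zeta+\frac{\lambda^N}\pi\int_{|\zeta|>R_0}\frac{\zeta^{-N}F(\zeta)}{\lambda-\zeta}\,d^2\zeta .
\]

\begin{proposition}\label{P:cauchy}
The operator $\mathcal C:Y\to X$ is bounded, and $|\mathcal CF|\le C\jb\lambda^N\jb{\lambda_R}^{-1/4}|F|_Y$.
\end{proposition}

\begin{proof}
The pointwise bound follows from
\begin{equation}\label{kato}
\int_\CC\frac{\jb\zeta^{-N}|F(\zeta)|}{|\lambda-\zeta|}\,d^2\zeta\le C\jb{\lambda_R}^{-1/4}|F|_Y .
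\end{equation}
On $\Omega$, use $|\lambda-\zeta|\ge|\lambda_R-\zeta_R|^{2/3}|\lambda_I-\zeta_I|^{1/3}$. By scaling,
$\int W(\zeta)^{-3/2}|\lambda_I-\zeta_I|^{-1/3}d\zeta_I\le C\jb{\zeta_R}^{-2/3}$. What remains is
$\int\jb{\zeta_R}^{-7/12}|\lambda_R-\zeta_R|^{-2/3}d\zeta_R\le C\jb{\lambda_R}^{-1/4}$.

On $D_j$, move the origin to $\kappa_j$ and let $0<t\le\frac12$. Split according to whether $|\lambda-\zeta|<t|\zeta|$, in which case $|\zeta|$ and $|\lambda|$ are comparable. This gives
\begin{equation}\label{split}
\int_{D_j}\frac{|F|}{|\lambda-\zeta|}\,d^2\zeta\le Ct\sup_{D_j}|\zeta F|+\frac1t\int_{D_j}\frac{|F|}{|\zeta|}\,d^2\zeta .
\end{equation}
For large $\lambda$ the left side is $O(|F|_Y/|\lambda|)$. This proves \eqref{kato}.

Apply \eqref{split} to $F\mathbf 1_{|\zeta|<\varrho}$, and let first $\varrho\to0$ and then $t\to0$. It shows that $\mathcal CF$ is a locally uniform limit of Cauchy integrals of locally bounded functions. So $\mathcal CF$ is continuous on $\CC$. It is also symmetric.

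It remains to estimate the imaginary part. Let $f$ be symmetric and $\mathcal C_0f=\int f(\zeta)(\lambda-\zeta)^{-1}d^2\zeta$. Then
\[
|\im\mathcal C_0f(\lambda)|=\tfrac12\big|\mathcal C_0f(\lambda)-\mathcal C_0f(\bar\lambda)\big|\le\int\frac{|\lambda_I|\,|f(\zeta)|}{|\lambda-\zeta|\,|\bar\lambda-\zeta|}\,d^2\zeta .
\]
With the origin again at $\kappa_j$, we claim that
\[
\int_\CC\frac{|\lambda_I|\,d^2\lambda}{|\lambda|^2\,|\lambda-\zeta|\,|\bar\lambda-\zeta|}\le\frac C{|\zeta|}.
\]
By scaling we may take $|\zeta|=1$. The integrand is $O(|\lambda|^{-1})$ for $|\lambda|<\frac12$ and $O(|\lambda|^{-3})$ for $|\lambda|>2$. In between it is $O(|\lambda-\zeta|^{-1}+|\bar\lambda-\zeta|^{-1})$, because $2|\lambda_I|\le|\lambda-\zeta|+|\bar\lambda-\zeta|$. This proves the claim. Hence
\[
\int_{D_j}\frac{|\im\mathcal C_0f|}{r^2}\,d^2\lambda\le C\int\frac{|f(\zeta)|}{|\zeta-\kappa_j|}\,d^2\zeta .
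\]
Apply this to the two densities in $\mathcal CF$, and use \eqref{kato} at $\lambda=\kappa_j$.
\end{proof}

\section{Construction of the eigenfunction}\label{S:eigen}

Put $\mathcal R=(1-\tilde\Pi)\mathcal C$. By Lemma \ref{L:soliton}(i), $\mathcal RF$ satisfies \eqref{sym}, and $\dbar\mathcal RF=F$. The operator $\mathcal R$ depends on $x$ only through the weights $\tilde w_I$. So Proposition \ref{P:cauchy} gives, for every $l$,
\begin{equation}\label{R}
|(\partial^l\mathcal R)F|_X+\sup_\lambda\jb\lambda^{-N}\jb{\lambda_R}^{1/4}|(\partial^l\mathcal R)F|\le C_l|F|_Y .
\end{equation}

\begin{lemma}\label{L:equiv}
A function $m\in X$ solves \eqref{dbar}, \eqref{sym} if and only if $n=e^{-g}m$ satisfies
\begin{equation}\label{CIE}
n=c\,\tilde\chi+\mathcal RBn
\end{equation}
for some $c\in\RR$. In that case $\lambda^{-N}m\to c$ as $\lambda_R\to+\infty$. For small $\epsilon$ there is exactly one solution for each $c$.
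\end{lemma}

\begin{proof}
Multiplication by $e^{\pm g}$ is bounded on $X$ and does not change the values at $\kappa_j^+$. Equation \eqref{dbar} is equivalent to $\dbar n=Bn$. So \eqref{CIE} implies \eqref{dbar} and \eqref{sym}.

Conversely, if these hold, then $n-\mathcal RBn$ is holomorphic away from the $\kappa_j$, symmetric, and $O(\jb\lambda^N)$. It is therefore a real polynomial of degree at most $N$. It satisfies \eqref{sym}, so it is a multiple of $\tilde\chi$ by Lemma \ref{L:soliton}(i).

The limit follows from \eqref{R}. Finally, $\mathcal RB$ has norm at most $C\epsilon$ on $X$, by \eqref{R} and Proposition \ref{P:gauge}.
\end{proof}

Let $m$ be the solution with $c=1$. For $R>R_0$ the truncated data $(\tilde A,s\mathbf 1_{|\lambda|\le R})$ are also $\epsilon$-admissible. We mark their objects with a superscript $R$.

\begin{theorem}\label{T:eigen}
The map $x\mapsto m^R(x,\cdot)\in X$ is smooth. For spatial $|l|\le d+6$ we have $\partial^lm^R\to\partial^lm$ in $X$ as $R\to\infty$, uniformly in $x$, and
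\begin{equation}\label{mest}
|\partial^l(m-\chi)|_X\le C\epsilon,\qquad |\partial^l(\lambda^{-N}m-1)|\le C\jb{\lambda_R}^{-1/4}\quad(|\lambda|\ge R_0).
\end{equation}
The same bounds hold for $m^R$.
\end{theorem}

\begin{proof}
Fix $x^0$ and \emph{freeze} $g$ at $x^0$; the same $g$ serves for all $R$. Then $B$ in \eqref{B} depends on $x$ only through $E$. Since $E=1$ at $\kappa_j$ for every $x$, the function $s\,(E(x,\cdot)-E(x^0,\cdot))$ is bounded on the discs. So $x\mapsto B^R$ is smooth with values in the bounded operators $X\to Y$.

For spatial $l$ with $1\le|l|\le d+6$,
\[
|s\,\partial^lE|=|s\,\xi^{l_1}\eta^{l_2}|\le C\epsilon W^{-2}\quad\text{on }\CC .
\]
Also $W^{-1/2}\jb{\lambda_R}^{-1/12}\to0$ as $\lambda\to\infty$. Hence, for spatial $|l|\le d+6$, we have $\partial^lB^R\to\partial^lB$ in norm, uniformly in $x$ and $x^0$. At $x^0$ these operators have norm at most $C\epsilon$.

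For $x$ near $x^0$ the operator $\mathcal RB$ is still a contraction. So the proof of Lemma \ref{L:equiv} applies with the frozen $g$, and gives $m=e^gn$ with $n=(1-\mathcal RB)^{-1}\tilde\chi$. The same holds for $m^R$, which is therefore smooth. Differentiate \eqref{CIE} and argue by induction on $|l|$. At $x^0$ this gives
\[
|\partial^ln|_X\le C,\qquad |\partial^l(Bn)|_Y\le C\epsilon,\qquad |\partial^l(n^R-n)|_X\to0,
\]
uniformly in $x^0$. Now \eqref{mest} follows from $n-\tilde\chi=\mathcal R(Bn)$, \eqref{R} and \eqref{tilde}, since $|e^g-1|_X\le C\epsilon$ and $g=0$ for $|\lambda|\ge R_0$.
\end{proof}

\section{Reconstruction of the potential}\label{S:potential}

For $|\lambda|>R$ the function $m^R$ is holomorphic, so
\[
m^R=\lambda^N(1+m_1\lambda^{-1}+m_2\lambda^{-2}+\cdots)
\]
with smooth real coefficients $m_k(x)$. Put $U^R=-2m_1$ and $u^R=\partial_1U^R$.

\begin{proposition}\label{P:Lax}
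The pair $(m^R,u^R)$ satisfies \eqref{Lax}, and
\begin{equation}\label{pKP}
4\partial_3u^R=\partial_1^3u^R+6u^R\partial_1u^R+3\partial_2^2U^R .
\end{equation}
For $s=0$ and $\tilde A=A$ we have $(m^R,u^R,U^R)=(\chi,u_s,U_s)$.
\end{proposition}

\begin{proof}
Drop the superscript. The operators $\nabla_k=\partial_k+\lambda^k$ commute with $\dbar$ and $T$, and they preserve \eqref{sym}. So both
\[
f_1=(-\nabla_2+\nabla_1^2+u)m,\qquad
f_2=\big(-\nabla_3+\nabla_1^3+\tfrac32u\nabla_1+\tfrac34(\partial_1u+\partial_2U)\big)m
\]
solve \eqref{dbar}, \eqref{sym}. They meet all the conditions defining $X$, except possibly the growth condition.

Since $u=-2\partial_1m_1$, we have $f_1=O(\lambda^{N-1})$. So $f_1=0$ by Lemma \ref{L:equiv}, and this is \eqref{Lax}. Its coefficient of $\lambda^{N-1}$ gives $2\partial_1m_2+um_1=\partial_2m_1-\partial_1^2m_1$. The coefficients of $\lambda^{N+1}$ and $\lambda^N$ in $f_2$ are
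\[
3\partial_1m_1+\tfrac32u=0,\qquad 3\partial_1^2m_1+3\partial_1m_2+\tfrac32um_1+\tfrac34(\partial_1u+\partial_2U)=0 .
\]
So $f_2=O(\lambda^{N-1})$, and $f_2=0$ as well.

Thus $e^\theta m$ is annihilated by $-\partial_2+\partial_1^2+u$ and by $-\partial_3+\partial_1^3+\frac32u\partial_1+\frac34(\partial_1u+\partial_2U)$. Their commutator is multiplication by $\partial_3u-\frac14\partial_1^3u-\frac32u\partial_1u-\frac34\partial_2^2U$. Since $m\ne0$ for large $\lambda$, \eqref{pKP} follows. The last assertion is Lemma \ref{L:soliton}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inverse}]
The statements on existence, uniqueness and the size of $m$ were proved in Section \ref{S:eigen}. Put $\tilde s=(\bar\lambda/\lambda)^Ns$ and $e^R=\lambda^{-N}m^R-1$. Stokes' theorem, applied to $\lambda^{-N}m^R$ outside the circle $|\lambda|=R_0$, gives
\begin{equation}\label{UR}
U^R=-\frac1{\pi i}\oint_{|\lambda|=R_0}\frac{m^R}{\lambda^N}\,d\lambda
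-\frac2\pi\int_{R_0<|\lambda|<R}\tilde sE\,\overline{e^R}\,d^2\lambda
-\frac2\pi\int_{R_0<|\lambda|<R}\tilde sE\,d^2\lambda .
\end{equation}
Let $l$ be spatial with $|l|\le d+6$, and apply $\partial^l$. By \eqref{mest}, the first term gives $\partial^lU_s+O(\epsilon)$. The second integrand becomes $O(\epsilon W^{-2}\jb{\lambda_R}^{-1/4})$. If $l_1\ge1$, the third integrand becomes $O(\epsilon|\xi|W^{-3})=O(\epsilon W^{-2}\jb{\lambda_R}^{-1})$. These majorants are independent of $x$ and $R$, and integrable by \eqref{Wint}.

Hence $|\partial^l(u^R-u_s)|\le C\epsilon$ for spatial $|l|\le d+5$. By Theorem \ref{T:eigen} and dominated convergence, $\partial^lu^R\to\partial^lu$ uniformly, where $u$ is given by \eqref{rep}. The bounds, equation \eqref{Lax} and the $x_1$-derivative of \eqref{pKP} pass to the limit. The last of these is \eqref{KP}, and it shows that $\partial_1\partial_3u$ is continuous.
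\end{proof}

\section{The Cauchy problem}\label{S:evolution}

Let $v_0$ be as in Theorem \ref{T:main}. Take the data $(\tilde A,s)$ from Theorem \ref{T:direct}, and the corresponding $m$ and $u$ from Theorem \ref{T:inverse}. By Lemma \ref{L:equiv},
\begin{equation}\label{ident}
m|_{x_3=0}=m_0 .
\end{equation}
To bound $\partial_3u$ we need the $x_2$-derivatives of $U^R$. For these, the last integral in \eqref{UR} does not converge absolutely as $R\to\infty$.

\begin{proposition}\label{P:U}
For spatial $|l|\le d+4$ we have $|\partial^l(U^R-U_s)|\le C\epsilon$, uniformly in $x$ and $R$.
\end{proposition}

\begin{proof}
Only the last term of \eqref{UR} remains to be estimated. Let $\hat v(\xi,\eta)=\int e^{i(\xi y_1+\eta y_2)}v_0\,dy$. The hypothesis on $v_0$ gives $|\hat v|+|\partial_\xi\hat v|\le C\epsilon W^{-d-8}$.

For $|\lambda|\ge R_0$ we have $\bar\lambda^N\chi^*(y,\bar\lambda)=1+O(|\lambda|^{-1})$. Together with \eqref{s}, \eqref{ident} and \eqref{mest}, this yields
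\[
\Big|\tilde s-\frac{\sgn\xi}{2\pi i}\hat v\Big|\le C\epsilon\min\big(W^{-d-8},\jb{\lambda_R}^{-1/4}\big)\le C\epsilon W^{-d-6}\jb{\lambda_R}^{-c},\qquad c=\frac1{2(d+8)} .
\]
By \eqref{Wint} this error contributes $O(\epsilon)$. By \eqref{phase}, what is left is a constant times
\[
\iint_{R_0<|\lambda|<R}f(\xi,\eta)\,e^{-i\eta x_2-i\phi}\,\frac{d\xi}\xi\,d\eta,\qquad f=\xi^{l_1}\eta^{l_2}\hat v,\qquad |f|+|\partial_\xi f|\le C\epsilon W^{-4}.
\]
Replacing $f$ by $f(0,\eta)\mathbf 1_{|\xi|<1}$ changes the integrand by $O(\epsilon W^{-4})$, which is integrable in $(\xi,\eta)$.

Now fix $\eta$. Since $4|\lambda|^2=\xi^2+\eta^2/\xi^2$, the range of $\xi$ is symmetric about $0$, and its positive half consists of at most two intervals. Since $\phi$ is odd in $\xi$, the inner integral is $-2i\int\sin\phi\,d\xi/\xi$ over these intervals. It is uniformly bounded by \eqref{SW}. Finally, $\int|f(0,\eta)|\,d\eta\le C\epsilon$.
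\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{ident}, the nowhere vanishing function $m_0(\cdot,\lambda_*)$ solves \eqref{Lax} both with the potential $u_0$ and with the potential $u(\cdot,0)$. So $u(\cdot,0)=u_0$. Theorem \ref{T:inverse} gives \eqref{KP} and bounds the first sum in \eqref{main}.

For the second sum, let $v^R=u^R-u_s$. Subtracting \eqref{pKP} for $u_s$ from \eqref{pKP} for $u^R$, we get
\[
4\partial_3v^R=\partial_1^3v^R+\partial_1\big(6u_sv^R+3(v^R)^2\big)+3\partial_2^2(U^R-U_s).
\]
By Theorem \ref{T:inverse} for the truncated data and Proposition \ref{P:U}, the spatial derivatives of the right side up to order $d+2$ are $O(\epsilon)$, uniformly in $R$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:false}]
Put $Q=6u_sv+3v^2$, so that $Q$ and $\partial_3Q$ are bounded. Equation \eqref{KP} reads
\begin{equation}\label{v}
(4\partial_1\partial_3-3\partial_2^2)v=\partial_1^2(\partial_1^2v+Q).
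\end{equation}
Applying $\partial_2^k(4\partial_1\partial_3+3\partial_2^2)$ gives $9\partial_2^{k+4}v=\partial_1^2Z$, where
\[
Z=16\,\partial_2^k\partial_3^2v-\partial_2^k(4\partial_1\partial_3+3\partial_2^2)(\partial_1^2v+Q).
\]
This is a finite sum of spatial derivatives of bounded functions. Test against $\beta(x_1/R)f(x_2)$, with $\beta,f\in C_c^\infty(\RR)$, $\beta(0)=1$ and $R\geq1$. For almost every $x_3>0$,
\[
\Big|\iint v(x)\,\beta(x_1/R)\,f^{(k+4)}(x_2)\,dx_1dx_2\Big|\le\frac{C'}R,
\]
with $C'$ independent of $R$ and $x_3$. Since $v$ is Lipschitz in $x_3$, this holds at $x_3=0$ too. Letting $R\to\infty$ shows that $\int v_0\,dx_1$ is a polynomial in $x_2$. Being integrable, it vanishes.
\end{proof}

\begin{remark}\label{R:time}
Let $v=u-u_s$ be as in Theorem \ref{T:main}, and let $l_1\ge1$ and $l_1+2l_2+6\le d+4$. Applying $\partial_1^{l_1-1}\partial_2^{l_2}\partial_3$ to \eqref{v} and using \eqref{main} gives $|\partial_1^{l_1}\partial_2^{l_2}\partial_3^2v|_{L^\infty}\le C\epsilon$.

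In \cite[\S3.2]{Wu22}, time derivatives of all orders are treated by inferring from admissibility that $|\lambda^3-\bar\lambda^3|^{l_3}s$ is bounded at infinity. However, $|\lambda^3-\bar\lambda^3|=|3\eta^2/(4\xi)-\xi^3/4|$ is not controlled by any power of $W$. If one \emph{assumes} the decay in Definition \ref{D:adm} with $W+|\lambda^3-\bar\lambda^3|$ in place of $W$, then Sections \ref{S:eigen} and \ref{S:potential} apply unchanged to multi-indices that are not spatial. The estimate of Theorem \ref{T:inverse} then holds for all $|l|\le d+5$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{VA04} Villarroel, J., Ablowitz, M. J.: On the initial value problem for the KPII equation with data that do not decay along a line. \textit{Nonlinearity} 17 (2004), 1843--1866.
\end{thebibliography}

\end{document}
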